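# A short proof of the Davoli–Fonseca homogenization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davoli and Fonseca identified the limit of the energies $\int_\Omega f(u_\varepsilon)$ under the oscillating constraint $\operatorname{div}(A(x/\varepsilon)u_\varepsilon)\to0$. We give a short, self-contained proof that works directly for bounded measurable coefficients. Each bound comes from one explicit construction. The proof also weakens the ellipticity hypothesis and gives recovery sequences that satisfy the constraint exactly.

## 1. The theorem

Let $\Omega\subset\mathbb R^N$ be bounded and open, let $1<p<\infty$, and let $Q=(0,1)^N$. "Periodic" means $\mathbb Z^N$-periodic. Functions of $y\in Q$ are extended periodically, and a bar denotes the integral over $y\in Q$.

Let $A^1,\dots,A^N$ be bounded, measurable, periodic fields of $l\times d$ matrices. Write $A(y)\xi\in\mathbb R^{l\times N}$ for the matrix with columns $A^i(y)\xi$. For a matrix field $\sigma$ with columns $\sigma^i$, put $\operatorname{div}\sigma=\sum_i\partial_i\sigma^i$. The constraint operator is
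$$\mathscr A_\varepsilon u=\operatorname{div}\big(A(\cdot/\varepsilon)u\big).$$
We assume:

**(R)** There is a bounded, measurable, periodic field of linear maps $B(y):\mathbb R^{l\times N}\to\mathbb R^d$ with $A(y)B(y)=\mathrm{Id}$ a.e.

The standing hypothesis (H) of [DF] is that $d=lN$ and $A(y)\xi\cdot\xi\ge\gamma|\xi|^2$ for some $\gamma>0$. It implies (R), with $B=A^{-1}$.

Let $f:\mathbb R^d\to[0,\infty)$ be continuous, with $f(\xi)\le C(1+|\xi|^p)$. Put
$$I(u)=\int_\Omega f(u)\,dx,\qquad J(U)=\int_\Omega\int_Q f(U)\,dy\,dx .$$
For $n\in\mathbb N$, let $X_n$ be the closed subspace of all $U\in L^p(\Omega\times Q;\mathbb R^d)$ whose *flux* $S(x,y)=A(ny)U(x,y)$ satisfies
$$\operatorname{div}_yS(x,\cdot)=0\ \text{ in }\mathbb R^N\text{ for a.e. }x,\qquad \operatorname{div}\bar S=0\ \text{ in }\Omega, \tag{1}$$
in the sense of distributions. Let $\mathcal C=\{\bar U:U\in X_1\}$. With $\inf\emptyset=+\infty$, define
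$$F_n^r(v)=\inf\{J(U):U\in X_n,\ \bar U=v,\ \|U-v\|_p\le r\},$$
$$\mathscr F(u)=\inf_{r>0}\ \inf\Big\{\liminf_{n\to\infty}F_n^r(u_n):u_n\rightharpoonup u\text{ in }L^p(\Omega;\mathbb R^d)\Big\}\quad\text{for }u\in\mathcal C,$$
and $\mathscr F(u)=+\infty$ for $u\notin\mathcal C$. This is the functional of [DF], where $U$ is written as $v+w$ with $\bar w=0$.

**Theorem 1.** *Assume (R). For every $u\in L^p(\Omega;\mathbb R^d)$,*
$$\inf\Big\{\liminf_{\varepsilon\to0}I(u_\varepsilon)\Big\}=\inf\Big\{\limsup_{\varepsilon\to0}I(u_\varepsilon)\Big\}=\mathscr F(u).$$
*The infima are over all families $u_\varepsilon\rightharpoonup u$ in $L^p(\Omega;\mathbb R^d)$ subject to a constraint, which may be taken to be any one of the following:*

- *(a) $\mathscr A_\varepsilon u_\varepsilon=0$ in $\Omega$ for all $\varepsilon$;*
- *(b) $\mathscr A_\varepsilon u_\varepsilon\to0$ in $W^{-1,p}(\Omega)$;*
- *(c) $\mathscr A_\varepsilon u_\varepsilon\to0$ in $W^{-1,q}(\Omega)$ for every $1\le q<p$;*
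- *(d) $\mathscr A_\varepsilon u_\varepsilon\to0$ in $W^{-1,q}(\Omega)$ for some $1<q<p$.*

Since (a)⇒(b)⇒(c)⇒(d), it suffices to prove the upper bound under (a) and the lower bound under (d).

### Previous results

Under (H), Davoli and Fonseca proved case (c), which is their main theorem [DF, Theorems 1.3 and 5.1]. They proved case (b) for smooth coefficients [DF, Theorem 4.2]. I know of no other proof.

Constraints with constant coefficients and constant rank are treated in [FM, BFL, FK], and more recently in [DFF]. Variable but non-oscillating constraints are treated in [DF2].

The proof in [DF] first handles smooth coefficients. It uses two-scale compactness and a regularity-preserving projection onto the coupled constraints (1). Its lower bound has five steps, including a rescaling of the domain and an iterated limit. Measurable coefficients then require a further approximation, Egorov's theorem and more diagonal arguments.

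### What is new

Two constructions replace that scheme.

1. **Upper bound.** We fold a field $U\in X_n$ as it stands. Folding is a linear contraction that commutes with multiplication by the coefficients. The constraint therefore only has to be checked on products $g(x)w(y)$, where it is the product rule.
2. **Lower bound.** We unfold at one explicitly chosen scale and cut off an antisymmetric potential of the flux. Both constraints in (1) then hold identically.

Neither construction differentiates or approximates $A$. The additional conclusions come at no cost: (R) replaces (H), case (b) holds for measurable coefficients, and cases (a) and (d) hold. Exact solutions, as in (a), were not accessible in [DF] (see its introduction).

The individual tools are known. Unfolding and folding come from [CDG, MT], and unfolding at an intermediate scale is used in [FK, DF]. The truncation, extension and equiintegrability arguments in Section 4 follow ideas of [FM, FK]. Antisymmetric potentials are classical [JKO]; see [Ra] for potentials in $\mathcal A$-quasiconvexity.

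We prove everything we need from these sources. Beyond basic measure theory and functional analysis, we use three textbook facts, valid for $1<s<\infty$.

- **(F1)** (Rellich.) If $v_k\rightharpoonup0$ in $L^s(\mathbb R^N)$, with supports in a fixed ball, then $v_k\to0$ in $W^{-1,s}(\mathbb R^N)$, and hence in $W^{-1,s}(\Omega)$.
- **(F2)** (Riemann–Lebesgue.) If $w\in L^s_{\rm loc}$ is periodic, then $w(\cdot/\delta)\rightharpoonup\bar w$ in $L^s_{\rm loc}$ as $\delta\to0$.
- **(F3)** [St, Ch. V, §3.] The operator $(1-\Delta)^{-1}$ is bounded from $L^s(\mathbb R^N)$ to $W^{2,s}(\mathbb R^N)$, and hence from $W^{-1,s}(\mathbb R^N)$ to $W^{1,s}(\mathbb R^N)$.

## 2. Preliminaries

We first restate the definition of $\mathscr F$. A *cell sequence for $u$* is an $L^p$-bounded sequence $U_k\in X_{n_k}$ with $n_k\to\infty$ and $\bar U_k\rightharpoonup u$.

**Lemma 2.** *For every $u\in L^p(\Omega;\mathbb R^d)$, the value $\mathscr F(u)$ is the infimum of $\liminf_kJ(U_k)$ over all cell sequences for $u$.*

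*Proof.* Let $u\in\mathcal C$. If $u_n\rightharpoonup u$ and $\liminf_nF_n^r(u_n)<\infty$, then almost minimizers along a subsequence realizing the liminf form a cell sequence. Conversely, given a cell sequence, pass to a subsequence that realizes $\liminf J(U_k)$ and has $n_k$ strictly increasing. Take $r>2\sup_k\|U_k\|_p$, $u_{n_k}=\bar U_k$, and $u_n=u$ for the other $n$. Then $\liminf_nF_n^r(u_n)\le\lim_kJ(U_k)$.

It remains to show that a cell sequence can exist only if $u\in\mathcal C$. For $U\in X_n$ with flux $S$, set
$$V(x,y)=n^{-N}\sum_{z\in\{0,\dots,n-1\}^N}U\Big(x,\frac{y+z}{n}\Big).$$
Then $V$ is periodic in $y$, $\bar V=\bar U$, and $\|V\|_p\le\|U\|_p$. Moreover, $A(y)V$ is the same average of $S$, so $V\in X_1$. A cell sequence for $u$ thus gives a bounded sequence in $X_1$. Any weak limit point lies in $X_1$ and has mean $u$. ∎

From now on, functions of $x\in\Omega$ are extended by zero. The *unfolding* of a function $v$ on $\mathbb R^N$ is
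$$T_\delta v(x,y)=v\big(\delta\lfloor x/\delta\rfloor+\delta y\big),\qquad (x,y)\in\mathbb R^N\times Q.$$
It commutes with pointwise operations. Summing over the cubes $\delta(z+Q)$, $z\in\mathbb Z^N$, gives
$$\iint_{\mathbb R^N\times Q}T_\delta v=\int_{\mathbb R^N}v. \tag{2}$$
So $T_\delta$ preserves $L^s$ norms. For $v\in L^s(\mathbb R^N)$ with $1\le s<\infty$, we have
$$T_\delta v\to v\quad\text{in }L^s(\mathbb R^N\times Q)\text{ as }\delta\to0. \tag{3}$$
This is clear for $v\in C_c$, and follows in general by density.

An $L^p$-bounded sequence $(v_k)$ is *$p$-equiintegrable* if $\sup_k\int_{\{|v_k|>M\}}|v_k|^p\to0$ as $M\to\infty$. Convergent sequences have this property, and sums and uniformly bounded factors preserve it. By (2), it holds for $(v_k)$ if and only if it holds for $(T_{\delta_k}v_k)$.

**Lemma 3.** *Let $\delta_k\to0$, let $(v_k)\subset L^p(\mathbb R^N;\mathbb R^d)$ be $p$-equiintegrable, and suppose that $T_{\delta_k}v_k-U_k\to0$ in $L^p(\Omega\times Q)$. Then $v_k-\bar U_k\rightharpoonup0$ in $L^p(\Omega)$ and $I(v_k)-J(U_k)\to0$.*

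*Proof.* Write $T=T_{\delta_k}$. Let $\varphi\in L^\infty(\Omega)$, and let $h$ be continuous with $|h(\xi)|\le C(1+|\xi|^p)$. By (2),
$$\int\varphi\,h(v_k)-\iint_{\Omega\times Q}\varphi\,h(U_k)=\iint(T\varphi-\varphi)\,h(Tv_k)+\iint_{\Omega\times Q}\varphi\,\big(h(Tv_k)-h(U_k)\big).$$
Both integrands on the right vanish outside a fixed bounded set and are uniformly integrable. The first tends to zero in measure by (3). So does the second, because $h$ is uniformly continuous on bounded sets and both sequences are bounded in $L^p$. By Vitali's theorem the right side tends to zero.

Taking for $h$ the coordinate functions gives the first claim. Taking $h=f$ and $\varphi=1_\Omega$ gives the second. ∎

## 3. The upper bound

**Proposition 4.** *For every $U\in X_n$ there are fields $u_\varepsilon$ with $\mathscr A_\varepsilon u_\varepsilon=0$ in $\Omega$ such that, as $\varepsilon\to0$,*
$$u_\varepsilon\rightharpoonup\bar U\ \text{ in }L^p(\Omega),\qquad I(u_\varepsilon)\to J(U),\qquad\limsup\|u_\varepsilon\|_p\le\|U\|_p.$$

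*Proof.* For $W\in L^p(\mathbb R^N\times Q)$, define the *folding*
$$R_\delta W(x)=\int_QW\big(\delta\lfloor x/\delta\rfloor+\delta z,\ x/\delta\big)\,dz.$$
The function $T_\delta R_\delta W$ is obtained by averaging $W$ in $x$ over each cube of the $\delta$-grid. Hence $\|R_\delta W\|_p\le\|W\|_p$.

Let $K$ be the closed subspace of $L^p(Q;\mathbb R^{l\times N})$ of fields whose periodic extension is divergence-free. We claim that, as $\delta\to0$,
$$T_\delta R_\delta W\to W\ \text{ in }L^p\qquad\text{for all }W\in L^p(\mathbb R^N\times Q), \tag{4}$$
$$\operatorname{div}R_\delta W\to\operatorname{div}\bar W\ \text{ in }W^{-1,p}(\Omega)\qquad\text{for all }W\in L^p(\mathbb R^N;K). \tag{5}$$
All the operators involved are linear and bounded uniformly in $\delta$. So it suffices to consider $W=g(x)w(y)$ with $g\in C_c^\infty(\mathbb R^N)$ and $w\in L^p(Q)$, respectively $w\in K$, since these products span dense subspaces.

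For such $W$ we have $R_\delta W=g_\delta\,w(\cdot/\delta)$ and $T_\delta R_\delta W=g_\delta(x)w(y)$. The cube averages $g_\delta$ converge uniformly to $g$ and have supports in a fixed ball. This proves (4), and shows that $R_\delta W-g\,w(\cdot/\delta)\to0$ in $L^p$. If $w\in K$, then (F2) and (F1) give
$$\operatorname{div}\big(g\,w(\cdot/\delta)\big)=w(\cdot/\delta)\nabla g\ \to\ \bar w\nabla g=\operatorname{div}\bar W\quad\text{in }W^{-1,p}(\Omega).$$
This proves (5).

Now take $\delta=n\varepsilon$ and $S=A(ny)U$. Directly from the definition, $A(\cdot/\varepsilon)R_\delta U=R_\delta S$. By (1) and (5), $\mathscr A_\varepsilon R_\delta U\to0$ in $W^{-1,p}(\Omega)$. By Poincaré's inequality and the Hahn–Banach theorem, we can write $\mathscr A_\varepsilon R_\delta U=\operatorname{div}G_\varepsilon$ in $\Omega$, with $G_\varepsilon\to0$ in $L^p(\Omega)$. Set
$$u_\varepsilon=R_\delta U-B(\cdot/\varepsilon)\,G_\varepsilon .$$
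Then $\mathscr A_\varepsilon u_\varepsilon=0$ in $\Omega$, and $T_\delta u_\varepsilon\to U$ in $L^p(\mathbb R^N\times Q)$ by (4). This gives the norm bound, and also $p$-equiintegrability along every sequence $\varepsilon_k\to0$. Lemma 3, with $U_k=U$, gives the other two claims. ∎

**Proof of the upper bound under (a).** Let $(U_k)$ be a cell sequence for $u$, and pass to a subsequence realizing $\liminf J(U_k)$. Let $u^k_\varepsilon$ be the fields that Proposition 4 provides for $U_k$. Fix a dense sequence $(\varphi_j)$ in $L^{p'}(\Omega;\mathbb R^d)$. Choose $\varepsilon_k$ strictly decreasing to $0$ such that, for all $\varepsilon\le\varepsilon_k$,
$$\|u^k_\varepsilon\|_p\le\|U_k\|_p+1,\qquad |I(u^k_\varepsilon)-J(U_k)|+\sum_{j\le k}\Big|\int_\Omega(u^k_\varepsilon-\bar U_k)\cdot\varphi_j\Big|\le\frac1k.$$
Put $u_\varepsilon=u_\varepsilon^k$ for $\varepsilon_{k+1}<\varepsilon\le\varepsilon_k$. This family is bounded, satisfies (a), converges weakly to $u$, and has $\lim I(u_\varepsilon)=\lim J(U_k)$. By Lemma 2, $\inf\{\limsup I(u_\varepsilon)\}\le\mathscr F(u)$. ∎

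## 4. The lower bound

A *potential* is a family $\Psi=(\Psi^{ij})_{i,j\le N}$ of $\mathbb R^l$-valued functions with $\Psi^{ij}=-\Psi^{ji}$. Let $\operatorname{Div}\Psi$ be the matrix field whose $i$-th column is $\sum_j\partial_j\Psi^{ij}$. Antisymmetry gives $\operatorname{div}\operatorname{Div}\Psi=0$.

**Lemma 5.** *Let $(\tau_k)\subset L^p(\Omega;\mathbb R^{l\times N})$ be $p$-equiintegrable. Suppose that $\tau_k\rightharpoonup0$, and that $\operatorname{div}\tau_k\to0$ in $W^{-1,q}(\Omega)$ for some $1<q<p$. Then there are potentials $\Psi_k\in W^{1,p}(\mathbb R^N)$ with*
$$\Psi_k\to0\quad\text{and}\quad\operatorname{Div}\Psi_k-\tau_k\to0\qquad\text{in }L^p(\mathbb R^N).$$

*Proof.* We first show that the zero extensions satisfy $\operatorname{div}\tau_k\to0$ in $W^{-1,q}(\mathbb R^N)$. For $g\in C_c^\infty(\Omega;[0,1])$, the hypothesis and (F1) give
$$\operatorname{div}(g\tau_k)=g\operatorname{div}\tau_k+\tau_k\nabla g\to0\quad\text{in }W^{-1,q}(\mathbb R^N).$$
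By Hölder's inequality, $\|(1-g)\tau_k\|_q\le C\,|\Omega\cap\{g\ne1\}|^{1/q-1/p}$. This is arbitrarily small, uniformly in $k$, for suitable $g$. The assertion follows.

Now set
$$w_k=(1-\Delta)^{-1}\tau_k,\qquad\Psi_k^{ij}=\partial_iw_k^j-\partial_jw_k^i,\qquad P=\nabla\operatorname{div}(1-\Delta)^{-1}.$$
Then $\operatorname{Div}\Psi_k=\nabla\operatorname{div}w_k-\Delta w_k$, that is,
$$\operatorname{Div}\Psi_k-\tau_k=P\tau_k-w_k.$$
By (F1) and (F3), $w_k\to0$ in $W^{1,p}(\mathbb R^N)$. It remains to show that $P\tau_k\to0$ in $L^p$.

By (F3), $P\tau_k=\nabla(1-\Delta)^{-1}\operatorname{div}\tau_k\to0$ in $L^q(\mathbb R^N)$. So the sets $E_k=\{|P\tau_k|>1\}$ satisfy
$$|E_k|+\int_{\mathbb R^N\setminus E_k}|P\tau_k|^p\le\|P\tau_k\|_q^q\to0.$$
Also by (F3), $P$ is bounded on $L^{2p}$ and on $L^p$. Splitting $\tau_k$ at height $M$ and using Hölder's inequality, we get
$$\|P\tau_k\|_{L^p(E_k)}\le CM|E_k|^{1/(2p)}+C\,\|\tau_k1_{\{|\tau_k|>M\}}\|_p .$$
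Let $k\to\infty$ and then $M\to\infty$. ∎

**Proof of the lower bound under (d).** Let $u_\varepsilon\rightharpoonup u$ satisfy (d). Choose $\varepsilon_k\to0$ such that $u_k=u_{\varepsilon_k}$ has $I(u_k)\to L:=\liminf I(u_\varepsilon)$. By Lemma 2, it suffices to find a cell sequence for $u$ with $\liminf J(U_k)\le L$.

*Step 1: truncation.* Along a subsequence, the limits $a_j=\lim_k\int_{\{|u_k|\le j\}}|u_k|^p$ exist for all $j\in\mathbb N$. They increase to some $a<\infty$. After passing to a further subsequence and relabelling, we have $\int_{\{|u_k|\le k\}}|u_k|^p\le a+1/k$. Put $v_k=u_k1_{\{|u_k|\le k\}}$. Then
$$\limsup_k\int_{\{|v_k|>j\}}|v_k|^p\le a-a_j\quad\text{for every }j,$$
so $(v_k)$ is $p$-equiintegrable. Moreover,
$$\|u_k-v_k\|_q^q\le k^{q-p}\|u_k\|_p^p\to0,\qquad I(v_k)\le I(u_k)+f(0)\,|\{|u_k|>k\}|\to L.$$
Thus $v_k\rightharpoonup u$ in $L^p$, and the fluxes $\sigma_k=A(\cdot/\varepsilon_k)v_k$ satisfy $\operatorname{div}\sigma_k\to0$ in $W^{-1,q}(\Omega)$. Along a subsequence, $\sigma_k\rightharpoonup\sigma$ in $L^p(\Omega)$, with $\operatorname{div}\sigma=0$ in $\Omega$. Let $\Psi_k$ be the potentials that Lemma 5 provides for $\tau_k=\sigma_k-\sigma$.

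*Step 2: the cell sequence.* Define
$$t_k=\big(\varepsilon_k+\|\Psi_k\|_p\big)^{1/3},\qquad n_k=\lceil t_k/\varepsilon_k\rceil,\qquad\delta_k=n_k\varepsilon_k,\qquad T=T_{\delta_k}.$$
Then $t_k\le\delta_k\le t_k+\varepsilon_k\to0$ and $n_k\ge t_k^{-2}\to\infty$. Since $n_k$ is an integer and $A$ is periodic,
$$T\sigma_k=A(n_ky)\,Tv_k. \tag{6}$$
Choose $\chi_k\in C_c^\infty(Q;[0,1])$ with $|\nabla\chi_k|\le C/t_k$ and $\chi_k=1$ at distance at least $t_k$ from $\partial Q$. On $\Omega\times Q$, put
$$S_k=\sigma(x)+\delta_k^{-1}\operatorname{Div}_y\big(\chi_k(y)\,T\Psi_k\big),\qquad U_k=Tv_k+B(n_ky)\,(S_k-T\sigma_k).$$
By (6) and (R), $A(n_ky)U_k=S_k$. For fixed $x$, the potential $\chi_kT\Psi_k(x,\cdot)$ is of class $W^{1,p}$ and has compact support in $Q$. Hence the periodic extension of $S_k(x,\cdot)$ is divergence-free, and $\bar S_k=\sigma$. So $U_k\in X_{n_k}$.

Since $\operatorname{Div}_yT\Psi_k=\delta_kT\operatorname{Div}\Psi_k$, the product rule gives
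$$S_k-T\sigma_k=(\sigma-T\sigma)+\chi_k\,T(\operatorname{Div}\Psi_k-\tau_k)-(1-\chi_k)\,T\tau_k+\delta_k^{-1}(T\Psi_k)\nabla\chi_k .$$
Each term tends to zero in $L^p(\Omega\times Q)$:

- the first by (3);
- the second by Lemma 5;
- the third because $(T\tau_k)$ is $p$-equiintegrable and $|Q\cap\{\chi_k\ne1\}|\to0$;
- the fourth because its norm is at most $Ct_k^{-2}\|\Psi_k\|_p\le Ct_k$.

Therefore $U_k-Tv_k\to0$ in $L^p(\Omega\times Q)$, and in particular $(U_k)$ is bounded. By Lemma 3, $\bar U_k\rightharpoonup u$ and $\liminf J(U_k)=\liminf I(v_k)\le L$. This completes the proof of Theorem 1. ∎

## 5. Two remarks on the statement

These remarks are not used in the proof. They show that two conventions we have taken from [DF] cannot be dropped.

**Some hypothesis on $A$ is needed.** In [DF], hypothesis (H) is announced just after Theorem 1.3 and is included in the full statement, Theorem 5.1. Without any such hypothesis the result is false.

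Let $\Omega$ be the unit disc, $p=2$, and $e=(1,\sqrt2)$. For $u=(a,b)\in\mathbb R\times\mathbb C$, take
$$\mathscr A_\varepsilon u=(\partial_ea,\ \partial_1b+i\partial_2b),\qquad f(a,b)=(|a|-|b|)^2.$$
The fields
$$u_\varepsilon=\Big(|x|\operatorname{sgn}\sin\frac{\sqrt2x_1-x_2}{\varepsilon},\ x_1+ix_2\Big)$$
have zero energy, satisfy (b), and converge weakly to $u=(0,x_1+ix_2)\in\mathcal C$.

On the other hand, Fourier series show that periodic solutions of this system are constant. So any cell sequence $(a_k,b_k)$ for $u$ is independent of $y$, with $\partial_e|a_k|=0$ and $b_k$ holomorphic. Then $|b_k|\to|x|$ uniformly on $\frac12\Omega$. The function $|x|$ has positive distance from $\ker\partial_e$ in $L^2(\frac12\Omega)$. By Lemma 2, which does not use (R), $\mathscr F(u)>0$.

**The cell constraint is periodic.** In [DF] the first condition in (1) is written "in $W^{-1,p}(Q)$", for periodic fields. It must be understood on the torus, as we have done, and not merely inside the open cube.

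To see this, take $N=l=p=2$, $A=\mathrm{Id}$, $f=|\det|$, and $\Omega$ a disc. Let $\phi_1,\phi_2\ge0$ be smooth bumps with small disjoint supports, centred at the midpoints of two adjacent sides of $Q$. The field $V$ with rows $\nabla^\perp\phi_1$ and $\nabla^\perp\phi_2$ is divergence-free inside $Q$. It has $\det V=0$ and $\det\bar V\ne0$.

Admitting $U(x,y)=V(y)$ would give $\mathscr F(\bar V)=0$. But weak continuity of Jacobians bounds the infima in case (a) below by $|\Omega|\,|\det\bar V|>0$. By Theorem 1, the same bound holds in the other cases.
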